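\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\pl}{\mathrm{pl}}
\newcommand{\ppl}{\mathrm{ppl}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\rev}[1]{\widetilde{#1}}

\title{Growth of palindromic length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{palindromic length} of a word is the least number of palindromes
needed to factor it. We prove a conjecture of Frid: in a $K$-power-free
sequence, the palindromic length of the prefix of length $n$ is infinitely
often at least of order $\log n$. More precisely, it exceeds $c\log n/\log K$
for almost all $n$, where $c>0$ is an absolute constant, and this is optimal
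up to the value of $c$. The bound still holds when the palindromes may cancel
in the free group. In that setting we also determine all sequences whose
prefixes have bounded palindromic length, which strengthens a theorem of
Rukavicka.
\end{abstract}

\section{Introduction}

The palindromic length of a word is the least number of palindromes whose
concatenation is that word. Frid, Puzynina, and Zamboni \cite{FPZ} showed in
2013 that it is unbounded on the prefixes of any sequence avoiding $K$-th
powers, and their argument gives a rate of order $\log n/\log\log n$. In 2019
Frid \cite{FriTM} conjectured that a lower bound of order $\log n$ holds, with
a constant depending only on $K$. To our knowledge this has been proved only
for special sequences \cite{FriTM,FriDLT,Li}. We prove that \emph{in every
$K$-power-free sequence, the prefix of length $n$ has palindromic length at
least $c\log n/\log K$ for almost all $n$}, even if the length is computed in
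the free group, where it can be much smaller. We then remove the assumption on
powers, and prove that \emph{a sequence whose prefixes have bounded palindromic
length in the free group is ultimately periodic}. For the ordinary palindromic
length, this last statement is Rukavicka's solution \cite{Ruk} of the main
question of \cite{FPZ}.

Our starting point is the idea by which Allouche, Baake, Cassaigne, and Damanik
bound the palindrome complexity in terms of the factor complexity
\cite[Theorem~12]{ABCD}: two mirror symmetries with nearby centers force a
short period. So, outside periodic regions, a rough position of a symmetry
determines its exact position up to boundedly many choices. We use this to give
short descriptions of the prefixes of small palindromic length, and hence to
count them.

\section{Definitions and notations}

\subsection{Generalities}

Positions in words and in (right-infinite) sequences are numbered from $1$, and
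$w[i..j]$ stands for $w_i\cdots w_j$. The length of $w$ is $|w|$, its reversal
is $\rev w$, and $w$ is a \emph{palindrome} if $w=\rev w$. For an integer
$K\ge2$, a word or sequence is \emph{$K$-power-free} if it has no factor $z^K$
with $z$ non-empty. A sequence is \emph{recurrent} if each of its factors has
infinitely many occurrences. Logarithms are natural unless a base is shown.

\subsection{Periodicity}

An integer $p\ge1$ is a \emph{period} of $w$ if $w_i=w_{i+p}$ whenever both
letters exist. The least period is written $\per(w)$. We need the theorem of
\cite{FW} and two standard consequences (compare \cite[Lemma~1]{ABCD}).

\begin{theorem}[Fine-Wilf]\label{finewilf}
If $p$ and $p'$ are periods of $w$ and $p+p'\le|w|$, then $\gcd(p,p')$ is a
period of $w$.
\end{theorem}

\begin{lemma}\label{periods}
\mbox{}
\begin{itemize}
\item[(i)] If a word $z$ has two occurrences at distance $p\ge1$, then $p$ is a
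period of $z$. If moreover $p\le|z|/2$, then $\per(z)$ divides $p$.
\item[(ii)] A sequence $u$ that is not periodic has infinitely many prefixes
$y$ with $\per(y)>|y|/2$.
\end{itemize}
\end{lemma}

\begin{proof}
The first item follows from the definition and Theorem~\ref{finewilf}. For the
second, let $p_n=\per(u[1..n])$ and suppose that $p_n\le n/2$ for all large
$n$. For such $n$, both $p_n$ and $p_{n+1}$ are periods of $u[1..n]$, and their
sum is at most $n$. So $p_n$ divides $p_{n+1}$, and
$u_{n+1}=u_{n+1-p_{n+1}}=u_{n+1-p_n}$. Thus $p_{n+1}=p_n$ for all large $n$,
and $u$ is periodic.
\end{proof}

\subsection{Palindromic length}

\begin{definition}
Let $w$ be a word on the alphabet $\mathcal A$. Its \emph{palindromic length}
$\pl(w)$ is the least $m$ such that $w$ is a concatenation of $m$ palindromes.
We write $\pl_F(w)$ for the least $m$ such that $w$ is equal, in the free group
on $\mathcal A$, to a product of $m$ palindromes on
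$\mathcal A\cup\mathcal A^{-1}$. For a sequence $u$ we put
$\ppl_u(n)=\pl(u[1..n])$ and $\ppl^F_u(n)=\pl_F(u[1..n])$.
\end{definition}

Since $\pl_F\le\pl$, each lower bound for $\pl_F$ is also one for $\pl$.

\section{Survey of known results}

\subsection{Unboundedness}

Frid, Puzynina, and Zamboni asked whether bounded palindromic length forces
ultimate periodicity, and proved this for a class of sequences containing the
power-free ones \cite{FPZ}. Saarela \cite{Saa} showed that the versions of the
question for prefixes and for factors are equivalent, and Frid \cite{FriSt}
treated Sturmian sequences. The general case is in \cite{Ruk}.

\begin{theorem}[Rukavicka]\label{rukavicka}
If $\ppl_u$ is bounded, then $u$ is ultimately periodic.
\end{theorem}

\subsection{Rate of growth}

No rate can be attached to Theorem~\ref{rukavicka}. Indeed Ambro\v z and
Pelantov\'a \cite{AP} proved that for Sturmian sequences the growth is always
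$O(\log n)$, and can be arbitrarily slow.

In a $K$-power-free sequence, only $O_K(\log n)$ palindromes of length at most
$n$ begin at a given position. So at most $(O_K(\log n))^m$ prefixes of length
at most $n$ are concatenations of at most $m$ palindromes. This is the argument
of \cite{FPZ}, and it yields prefixes of palindromic length at least of order
$\log n/\log\log n$. We know of no better general bound. The following is
\cite[Conjecture~2]{FriTM}.

\begin{conjecture}[Frid]
If $u$ is $K$-power-free, then $\limsup_{n\to\infty}\ppl_u(n)/\log n>0$.
Moreover, the shortest prefix of palindromic length $m$ has length at most
$C_K^m$, where $C_K$ depends only on $K$.
\end{conjecture}

For the Thue-Morse sequence the upper limit is $3/(4\log2)$ \cite{FriTM}. Lower
bounds for some Toeplitz sequences, including the period-doubling sequence, are
given in \cite{FriDLT,Li}. The case of the Fibonacci sequence is
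\cite[Problem~2]{FriTM}.

\subsection{Free groups}

The function $\pl_F$ was studied by Bardakov, Shpilrain, and Tolstykh
\cite{BST}. Saarela \cite{Saa} observed that $\pl$ is not bounded by any
function of $\pl_F$: if $a$ and $b$ are letters, then $\pl_F(y\,ab\,\rev y)\le3$
for every word $y$. Hence the lower bounds above do not transfer to $\pl_F$.
Recently $\pl_F$ was shown to be computable in polynomial time; see
\cite{Lia,DFNT} and the concurrent works cited in \cite{DFNT}. Liao \cite{Lia}
does this with universal Coxeter groups, a theorem of Dyer \cite{Dye}, and
noncrossing matchings. The next section recalls this known setting, with proofs
of the parts we use.

\section{Reflections and foldings}

For an alphabet $\mathcal B$, let
$G=\langle\mathcal B\mid b^2=1 \text{ for } b\in\mathcal B\rangle$. A word on
$\mathcal B$ is \emph{reduced} if no two adjacent letters are equal. Each
$g\in G$ is represented by a unique reduced word, with which we identify it,
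and whose length is written $|g|$. The inverse of a word is its reversal. A
\emph{reflection} is a conjugate of a letter, that is, a reduced palindrome of
odd length. We write $\|w\|$ for the least number of reflections whose product
equals $w$ in $G$.

\begin{lemma}\label{transfer}
Let $\mathcal B=\mathcal A\cup\{t\}$ with $t\notin\mathcal A$, and let
$\varphi$ be the morphism $a\mapsto ta$. For each word $w$ on $\mathcal A$, the
word $\varphi(w)t$ is reduced, and
\[
\min\bigl(\|\varphi(w)\|,\|\varphi(w)t\|\bigr)\le\pl_F(w).
\]
If $w$ is $K$-power-free, then so is $\varphi(w)t$.
\end{lemma}

\begin{proof}
Extend $\varphi$ to a homomorphism from the free group to $G$. We have
$t\varphi(a)t=\varphi(a)^{-1}$ for $a\in\mathcal A\cup\mathcal A^{-1}$, hence
$t\varphi(p)t=\varphi(p)^{-1}$ for each palindrome $p$. So $\varphi(p)t$ and
$t\varphi(p)$ are their own inverses. As they have odd length, they are
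reflections. If $w=p_1\cdots p_m$, then the product
$(\varphi(p_1)t)(t\varphi(p_2))(\varphi(p_3)t)\cdots$ of $m$ reflections equals
$\varphi(w)$ or $\varphi(w)t$. Finally, if $z^K$ is a factor of $\varphi(w)t$
and $z$ is non-empty, then $|z|$ is even, and erasing the letters $t$ gives a
$K$-th power in $w$.
\end{proof}

\begin{definition}
A \emph{folding} of a word $w$ is a set of disjoint pairs of positions $(i,j)$,
with $i<j$ and $w_i=w_j$, such that no two pairs $(i,j)$, $(i',j')$ satisfy
$i<i'<j<j'$. Paired positions are \emph{partners}. An unpaired position is
called a \emph{hole}, and is its own partner.
\end{definition}

\begin{theorem}[Dyer]\label{dyer}
For each word $w$ on $\mathcal B$, reduced or not, $\|w\|$ is the least number
of holes in a folding of $w$.
\end{theorem}

\begin{proof}
Let $\mu(w)$ be this least number. Erasing one letter multiplies a word by a
reflection, and erasing all the holes leaves a word equal to $1$. Hence
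$\|w\|\le\mu(w)$.

For a letter $b$ we clearly have $\mu(xbby)\le\mu(xy)$. Conversely, take a
folding of $xbby$ and remove the two displayed letters. If both had partners
elsewhere, pair these partners. This creates no crossing, since any other pair
encloses both of them or neither. If only one had a partner elsewhere, then the
other was a hole, and we make this partner a hole. The number of holes does not
increase, so $\mu(xy)\le\mu(xbby)$. Thus $\mu(w)$ depends only on the value of
$w$ in $G$. A concatenation of $m$ palindromes of odd length has a folding with
$m$ holes, whence $\mu(w)\le\|w\|$.
\end{proof}

\begin{definition}
A \emph{stem} of a folding is a maximal family of pairs of the form
\[
(a,b),\ (a+1,b-1),\ \ldots,\ (a+\ell-1,b-\ell+1).
\]
Its \emph{length} is $\ell$, its \emph{span} is $[a,b]$, and its left and right
\emph{arms} are $[a,a+\ell-1]$ and $[b-\ell+1,b]$. Each hole also counts as a
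stem of length $1$, whose span and arms consist of this one position.
\end{definition}

The name is taken from RNA secondary structures. Two spans are nested or
disjoint, and each position lies in an arm of exactly one stem. If $i\le j$ are
partners, then $[i,j]$ contains the partners of all its elements. So the
folding restricts to $w[i..j]$, and also to the word obtained by erasing
$[i,j]$.

\begin{lemma}\label{stems}
Consider a folding with $m$ holes in which no two adjacent positions are
paired, for example any folding of a reduced word. Then each span contains a
hole, and a span with $d$ holes contains at most $3d-1$ stems, its own stem
included. In particular there are at most $3m$ stems.
\end{lemma}

\begin{proof}
The spans form a forest under inclusion. A stem that is not a hole has at least
one child, since its arms are not adjacent. If it has exactly one child, that
child is a hole, by maximality. So the bound holds for stems with at most one
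child. For a stem with $r\ge2$ children, induction gives at most
$1+3d-r\le3d-1$ stems.
\end{proof}

\section{Bounding the palindromic length in power-free sequences}

The count in \cite{FPZ} pays a factor $\log n$ for each palindrome, because
long and short palindromes may come in any order. We avoid this cost by working
from long stems to short ones. We erase the longest stems, cancel as much as
possible in $G$, and fold the remaining word afresh. The words so obtained get
shorter and shorter, so each scale is passed only once. They need not be
power-free, but they consist of few power-free pieces.

The first lemma is the form of the principle of \cite{ABCD} that we need for
such words.

\begin{lemma}\label{few}
Let $z$ be a word of length $q\ge1$ that is a concatenation of $c+1$
$K$-power-free words. In any word, among any $q$ consecutive positions, at most
$K2^c$ are ends of occurrences of $\rev z$.
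\end{lemma}

\begin{proof}
Suppose there are $N\ge2$ such ends. Two of them are at a distance
$p<q/(N-1)$, and $p$ is a period of $z$. Each of the $c+1$ pieces is then
shorter than $Kp$. Hence $q<(c+1)Kq/(N-1)$, and $N\le K(c+1)\le K2^c$.
\end{proof}

We next show that the rough positions of a suitable family of long stems are
cheap to describe. For a given $q\ge1$, the \emph{cell} of index $\alpha$ is
the interval $[(\alpha-1)q+1,\alpha q]$.

\begin{definition}
Let $L\ge0$ and $k\ge1$ be integers. A \emph{sketch} of level $L$ and order $k$
is a tuple of integers $(q;\alpha_1,\beta_1,\ldots,\alpha_h,\beta_h)$ such that
\begin{itemize}
\item $q$ is a power of $2$ with $2^L/(16k^2)<q\le2^L$;
\item $1\le h\le k$ and $1\le\alpha_1\le\beta_1\le\alpha_2\le\cdots\le\beta_h$;
\item with $\beta_0=0$, we have
$\prod_{s=1}^h(1+\alpha_s-\beta_{s-1})(1+\beta_s-\alpha_s)\le e^{8k}$.
\end{itemize}
\end{definition}

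\begin{lemma}\label{sketch}
There are at most $e^{19k}$ sketches of a given level and of order $k$.

Let $w$ be a reduced word with $2^L\le|w|<2^{L+1}$. Then there are a sketch of
level $L$ and of some order $k$, and disjoint intervals
$[i_1,j_1],\ldots,[i_h,j_h]$ of positions of $w$, listed from left to right,
such that
\begin{itemize}
\item[(a)] the cell of index $\alpha_s$ is an initial part of $[i_s,j_s]$, and
$j_s$ lies in the cell of index $\beta_s$;
\item[(b)] if $z_s$ is the word written on the cell of index $\alpha_s$, then
an occurrence of $\rev{z_s}$ ends at $j_s$;
\item[(c)] the word $w'$ obtained by erasing the $h$ intervals satisfies
$\|w'\|\le\|w\|-\max(h,\lceil k/3\rceil)$.
\end{itemize}
\end{lemma}

\begin{proof}
The number of $2h$-tuples of positive integers with product at most $P$ is at
most
\[
\sum_{n_1,\ldots,n_{2h}\ge1}\Bigl(\frac P{n_1\cdots n_{2h}}\Bigr)^2
=P^2\Bigl(\frac{\pi^2}6\Bigr)^{2h}\le P^2e^h .
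\]
There are $k$ choices for $h$, and at most $4k$ for $q$ since $16k^2\le16^k$.
This gives at most $4k^2e^{17k}\le e^{19k}$ sketches.

Now fix a folding of $w$ with $\|w\|$ holes, and list its stems by decreasing
lengths $\ell_1\ge\ell_2\ge\cdots$. Choose $k$ so that $k^2\ell_k$ is maximal,
put $\ell=\ell_k$, and call the first $k$ stems \emph{long}. Since
$\ell_r\le(k/r)^2\ell$ for all $r$, we have
\begin{equation}\label{lengths}
|w|\le2\sum_r\ell_r<4k^2\ell,\qquad \sum_{r>k}\ell_r\le k\ell,
\end{equation}
and
\begin{equation}\label{head}
\prod_{r\le k}\Bigl(1+\frac{2\ell_r}\ell\Bigr)
\le3^k\Bigl(\frac{k^k}{k!}\Bigr)^2\le(3e^2)^k .
\end{equation}
Let $q$ be the largest power of $2$ with $2q-1\le\ell$. Then $\ell<4q$, so
$2^L/(16k^2)<q\le2^L$.

Let $S_1,\ldots,S_h$ be, from left to right, the maximal elements among the
spans of the long stems. The left arm belonging to $S_s$ has at least $2q-1$
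positions, so it contains a cell that begins at one of its first $q$ positions.
Let $i_s$ be the first position of this cell and $\alpha_s$ its index. Let
$j_s$ be the partner of $i_s$, and let $\beta_s$ be the index of the cell
containing $j_s$. Then (a) and (b) hold.

The interval $[i_s,j_s]$ contains all the holes of $S_s$. If there are $d$
holes in $S_1\cup\cdots\cup S_h$, then $h\le d$ and $k\le3d$ by
Lemma~\ref{stems}. So (c) follows from Theorem~\ref{dyer}.

It remains to bound the product in the definition of a sketch. Let $T_s$ be the
possibly empty interval between $S_{s-1}$ and $S_s$, where $T_1$ is the
interval before $S_1$. Put $j_0=0$. We have $i_s-j_{s-1}<|T_s|+2q$ and
$j_s-i_s<|S_s|$. Since $\ell<4q$, it follows that
\[
1+\alpha_s-\beta_{s-1}\le4\Bigl(1+\frac{|T_s|}\ell\Bigr),\qquad
1+\beta_s-\alpha_s\le4\Bigl(1+\frac{|S_s|}\ell\Bigr).
\]
The $2h$ intervals $T_s$, $S_s$ are disjoint, and each long stem lies in just
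one of them. By \eqref{lengths}, the arms of the other stems occupy at most
$2k\ell$ positions in all. We use $1+a+b\le(1+a)(1+b)$ and $1+a\le e^a$ for
$a,b\ge0$, and then \eqref{head}, to get
\[
\prod_{s=1}^h\Bigl(1+\frac{|T_s|}\ell\Bigr)\Bigl(1+\frac{|S_s|}\ell\Bigr)
\le e^{2k}\prod_{r\le k}\Bigl(1+\frac{2\ell_r}\ell\Bigr)\le(3e^4)^k .
\]
The required product is therefore at most $(48e^4)^k\le e^{8k}$.
\end{proof}

We can now count the prefixes of small palindromic length. In the rest of this
section, $C=e^{61}$.

\begin{theorem}\label{count}
Let $v$ be a $K$-power-free word of length $n\ge1$ on any alphabet. For all
real numbers $m\ge0$ and $0<\varepsilon\le1$, the number of prefixes $w$ of $v$
with $\pl_F(w)\le m$ is at most
\[
\Bigl(\frac{CK}\varepsilon\Bigr)^m(4n)^\varepsilon .
\]
\end{theorem}

\begin{proof}
Put $\tau=\varepsilon/(CK)$. For a reduced word $V$ on $\mathcal B$, let $c(V)$
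be the least number of cuts that divide $V$ into $K$-power-free pieces. Define
\[
Z(V)=\sum_{w\text{ prefix of }V}\tau^{\|w\|},\qquad
Y_L=\sup\bigl\{2^{-c(V)}Z(V):\ V\text{ reduced},\ |V|<2^L\bigr\}.
\]
Then $Y_0=1$, and $Y_L\le2^L$ is finite. We will prove that
\begin{equation}\label{recursion}
Y_{L+1}\le Y_L+\frac\varepsilon2\,Y_{L+1}.
\end{equation}

Let $V$ be reduced with $|V|<2^{L+1}$, and fix $c=c(V)$ cuts as above. The
prefixes shorter than $2^L$ contribute at most $2^cY_L$ to $Z(V)$. To each
other prefix $w$ we attach a sketch, its order $k$, and intervals $[i_s,j_s]$,
as given by Lemma~\ref{sketch}. We call these data the \emph{code} of $w$.

\begin{itemize}

\item \emph{The codes with a given sketch.} The sketch determines the positions
$i_s$ and the factors $z_s$ of $V$. Let $c_s$ be the number of cuts that fall
between two letters of $z_s$, and let $c^*=c_1+\cdots+c_h$. By
Lemma~\ref{few} there are at most $K2^{c_s}$ choices for $j_s$. Hence at most
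$K^h2^{c^*}$ codes have this sketch and this order.

\item \emph{The prefixes with a given code.} Let $v_0,v_1,\ldots,v_h$ be the
factors of $V$ that remain when the $h$ intervals are erased. Let $V_1$ and
$V_2$ be the reduced forms of $v_0\cdots v_{h-1}$ and of $v_0\cdots v_h$. If
$w$ has this code, then $w'=v_0\cdots v_{h-1}y$, where $y$ is a prefix of
$v_h$. The reduced form of $w'$ is a prefix of $V_1$ if $y$ cancels entirely
against $V_1$, and is a prefix of $V_2$ otherwise. Distinct prefixes $w$ give
distinct elements $w'$ of $G$. So, with $d=\max(h,\lceil k/3\rceil)$, the
prefixes with this code contribute at most $\tau^d(Z(V_1)+Z(V_2))$.

\item \emph{The cuts in $V_1$ and $V_2$.} Each $V_i$ is a concatenation of a
factor of $v_0$, a factor of $v_1$, \ldots, a factor of $v_h$, some of which
may be empty. Cut it at the junctions of these factors and at the old cuts
interior to them. The $c^*$ cuts inside the words $z_s$ have disappeared, so
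$c(V_i)\le c+h-c^*$. Since $|V_i|<2^{L+1}$, we get
$Z(V_i)\le2^{c+h-c^*}Y_{L+1}$.

\end{itemize}

Put $\rho=2K\tau=2\varepsilon e^{-61}\le1$. The prefixes with a given sketch of
order $k$ contribute at most
\[
K^h2^{c^*}\cdot\tau^d\cdot2\cdot2^{c+h-c^*}Y_{L+1}
\le2\rho^{\lceil k/3\rceil}\,2^cY_{L+1}.
\]
We sum over all sketches, using
\[
2\sum_{k\ge1}e^{19k}\rho^{\lceil k/3\rceil}
\le6\sum_{r\ge1}(e^{57}\rho)^r\le12e^{57}\rho=24e^{-4}\varepsilon
\le\frac\varepsilon2 .
\]
This proves \eqref{recursion}.

Since $1-\varepsilon/2\ge2^{-\varepsilon}$, we deduce that
$Y_L\le2^{\varepsilon L}$. Take $V=\varphi(v)t$ and
$L=\lfloor\log_2n\rfloor+2$. Then $|V|=2n+1<2^L\le4n$, and $c(V)=0$ by
Lemma~\ref{transfer}. The same lemma gives
\[
\sum_{w\text{ prefix of }v}\tau^{\pl_F(w)}\le Z(V)\le(4n)^\varepsilon .
\]
Each prefix with $\pl_F(w)\le m$ contributes at least $\tau^m$ to the left
side, and the theorem follows.
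\end{proof}

Frid's conjecture is now a matter of choosing $\varepsilon$.

\begin{theorem}\label{main}
Let $u$ be a $K$-power-free sequence.
\begin{itemize}
\item[(i)] For each $N\ge1$, all but at most $\sqrt2\,N^{3/4}$ of the integers
$n\in[1,N]$ satisfy
\[
\ppl_u(n)\ge\ppl^F_u(n)>\frac{\log N}{2\log(4CK)} .
\]
\item[(ii)] For each integer $m\ge1$, the shortest prefix of $u$ of palindromic
length $m$ has length at most $(2CK)^{2m}$.
\end{itemize}
\end{theorem}

\begin{proof}
For (i), apply Theorem~\ref{count} to $u[1..N]$, with $\varepsilon=1/4$ and
$m=\log N/(2\log(4CK))$.

For (ii), take $n=\lceil4(2CK)^{2m-2}\rceil\le(2CK)^{2m}$ and
$\varepsilon=1/2$. At most $2(2CK)^{m-1}\sqrt n\le n$ of the $n+1$ prefixes of
$u[1..n]$ have palindromic length at most $m-1$. Since
$\ppl_u(j+1)\le\ppl_u(j)+1$, one of the others has palindromic length exactly
$m$.
\end{proof}

\begin{remark}
\mbox{}
\begin{itemize}

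\item The order $\log n/\log K$ is optimal. For an integer $b\ge2$, let
$\nu(n)$ be the largest $j$ such that $b^j$ divides $n$, and let
$u_n=\nu(n)\bmod2$. This sequence is $(2b+1)$-power-free. Indeed, any $2bp$
consecutive positive integers include an $n$ with $\nu(n)=\nu(p)+1$, and then
$u_{n+p}\ne u_n$. If $b^{j+1}$ divides $n$ and $1\le a<b$, then
$u[n+1..n+ab^j]$ is a palindrome followed by one letter. Reading the base-$b$
digits of $n$ from the left thus gives $\ppl_u(n)\le2+2\log_bn$.

\item For $1\le m\le\log(4n)$, the choice $\varepsilon=m/\log(4n)$ turns the
bound of Theorem~\ref{count} into $(eCK\log(4n)/m)^m$. The gain over \cite{FPZ}
is the denominator $m$, and it cannot be improved by more than a constant
factor. Take $b=2$ above. For $0\le x<2^{j-1}$, the word $u[x+1..2^j-1-x]$ is a
palindrome, and $2^j-1-x$ is obtained by complementing the last $j$ binary
digits of $x$. Starting from $x=0$ and using $1\le j_1<\cdots<j_m\le L$ in
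turn, we find $\binom Lm\ge(L/m)^m$ prefixes shorter than $2^L$ with
palindromic length at most $m$.

\item Together with the upper bound of \cite{AP}, Theorem~\ref{main} shows that
$\ppl_u(n)$ has exact order $\log n$ for almost all $n$ whenever $u$ is a
power-free Sturmian sequence, such as the Fibonacci sequence. We have not tried
to optimize $C$, and the method does not give the exact value of the upper
limit for any particular sequence.

\end{itemize}
\end{remark}

\section{On the question of Frid, Puzynina, and Zamboni in free groups}

We finally allow arbitrary powers. Lemma~\ref{few} is then of no use. However,
Lemma~\ref{periods} shows that nearby mirror images of a word lie in one
arithmetic progression, and we can treat the whole progression at once by means
of an unknown exponent. (Words with unknown exponents are a classical tool for
equations in free groups, going back to Lyndon \cite{Lyn}.) The count is now
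made inside a set of prefixes that avoids periodic stretches.

\begin{definition}
A finite set $X$ of prefixes of a reduced sequence on $\mathcal B$ is
\emph{$D$-sparse} if
\begin{itemize}
\item[(S1)] whenever the words $x$ and $xy$ belong to $X$ and $y$ is non-empty,
we have $\per(y)>|y|/4$;
\item[(S2)] for each $g\in G$, the set $X$ is a union of at most $D+1$ classes,
such that the reduced lengths satisfy $|gx|\le2|gx'|$ for all $x,x'$ in the
same class.
\end{itemize}
\end{definition}

\begin{lemma}\label{sparse}
Let $U$ be a reduced sequence that is recurrent and not ultimately periodic.
For each $D\ge0$, it has a $D$-sparse set of $2^D$ prefixes.
\end{lemma}

\begin{proof}
For $D=0$, take the empty prefix. Suppose $X$ has been constructed for $D$, and
let $v=U[1..N]$ be a non-empty prefix at least as long as all elements of $X$.
By recurrence and Lemma~\ref{periods}(ii), there is an $n\ge7N$ such that
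$U[N+1..n]$ contains $v$ and has least period greater than $(n-N)/2$. Let
$d\ge n$ be minimal with $U[d+1..d+N]=v$, and let $p=\per(U[N+1..d])$. Then
$p>(n-N)/2\ge3N$.

We have $d<n+p+N$. Otherwise, shifting the occurrence of $v$ in $U[N+1..n]$ by
a suitable multiple of $p$ would give $U[d'+1..d'+N]=v$ with $n\le d'<n+p$,
against the minimality of $d$. Hence $d+N<3p+3N<4p$.

Let $X'=X\cup U[1..d]X$, a set of $2^{D+1}$ prefixes. A word separating an
element of the first half from one of the second contains $U[N+1..d]$ and has
length at most $d+N<4p$. So (S1) holds.

For $g\in G$, the reduced length of $gU[1..i]$ has the form $|i-i_0|+r$, with
$i_0,r\ge0$ independent of $i$. Since $d\ge3N$, one of the intervals $[0,N]$
and $[d,d+N]$ is at distance at least $N$ from $i_0$. The corresponding half of
$X'$ can be taken as one class. The other half needs at most $D+1$ classes, by
(S2) for $X$ applied to $g$ or to $gU[1..d]$.
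\end{proof}

\begin{lemma}\label{parametric}
For all integers $m,k\ge0$ there is a constant $\Gamma(m,k)$ with the following
property. Let $X$ be $D$-sparse, and let $g_0,\ldots,g_k,h_1,\ldots,h_k\in G$.
Then at most $\Gamma(m,k)(D+1)^{2m+k}$ elements $x\in X$ satisfy
\begin{equation}\label{type}
\|g_0h_1^{a_1}g_1\cdots h_k^{a_k}g_k\,x\|\le m
\quad\text{for some }a_1,\ldots,a_k\in\mathbb Z .
\end{equation}
\end{lemma}

\begin{proof}
We say that the subset of $X$ defined by \eqref{type} has \emph{type} $(m,k)$
and \emph{weight} $2m+k$. A set of weight $0$ has at most one element, and each
singleton is such a set. By induction, it is enough to cover a set of positive
weight by $O(D+1)$ sets of smaller weight. Implied constants in this proof
depend only on $m$ and $k$.

\medskip
\noindent\emph{Normalization.} If $h_r^2=1$ for some $r$, two sets of type
$(m,k-1)$ suffice. Otherwise we conjugate each $h_r$, modifying the $g$'s
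accordingly, so that its first and last letters differ. All powers of the word
$h_r$ are then reduced. If $k\ge1$, we replace $g_0$ by a shortest element of
$g_0\langle h_1\rangle$, and $g_r$ by a shortest element of
$\langle h_r\rangle g_r\langle h_{r+1}\rangle$ for $0<r<k$. None of this
changes the set.

The reduced form of $g_kx$ is a prefix either of $g_k$ or of the reduced form
of $g_kx_{\max}$, where $x_{\max}$ is the longest element of $X$. We treat the
two cases separately, and so assume that all $g_kx$ are prefixes of one reduced
word $V$.

If $k\ge1$, write the reduced word $g_kx$ as a concatenation $h_k^bw$, with
$b\in\mathbb Z$ and $|b|$ maximal. Then $w$ begins neither with $h_k$ nor with
$\rev{h_k}$. The integer $b$ takes at most $6$ values. Indeed, let $H$ be the
longest prefix of $V$ that is a power of $h_k$ or of $\rev{h_k}$. All words
$g_kx$ longer than $H$ give the same $b$. The others are prefixes of $H$, so by
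(S1) their lengths differ by less than $4|h_k|$. We fix $b$, replace $g_k$ by
$h_k^{-b}g_k$, and remove $h_k^b$ from the beginning of $V$.

For each $x$ choose exponents satisfying \eqref{type}. We fix their signs and
invert some of the $h_r$, so that all $a_r\ge0$. After this division into
$O(1)$ cases, the reduced form $w$ of $g_kx$ is a prefix of a fixed word $V$,
and the concatenation
\[
W=g_0\,h_1^{a_1}\,g_1\cdots g_{k-1}\,h_k^{a_k}\,w
\]
satisfies $\|W\|\le m$. (For $k=0$ this means $W=w$.) We call its $2k+1$
reduced factors the \emph{sides}. The $h_r^{a_r}$ are the \emph{power sides},
and the others are the \emph{plain sides}. By construction:
\begin{itemize}
\item[(N)] the side before $h_r^{a_r}$ does not end with $\rev{h_r}$, and the
side after it does not begin with $\rev{h_r}$.
\end{itemize}

\medskip
\noindent\emph{Choice of a scale.} Put $E=3(m+2k)$, $R=32E$, and
\[
M(x)=\max\bigl(|g_0|,\ldots,|g_{k-1}|,\ R|h_1|,\ldots,R|h_k|,\ |w|\bigr).
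\]
The $x$ for which some $a_r$ is less than $R$ lie in $kR$ sets of type
$(m,k-1)$. At most $R$ elements $x$ have $M(x)<R$, because $w$ is a prefix of
$V$. For the remaining $x$ we have $R\le M(x)\le|W|$.

By (S2), these $x$ fall into at most $D+1$ classes, on each of which
$M\le M(x)\le2M$ for some $M\ge R$. It suffices to cover one class by $O(1)$
sets of smaller weight. We may truncate $V$ to length at most $2M$. Let
$q=\lfloor M/(4E)\rfloor$. Then $q\ge8$ and $q\ge M/(8E)$. So $|h_r|\le q/2$
for all $r$, while $V$ and the plain sides have length at most $16Eq$.

\medskip
\noindent\emph{Choice of a stem.} Take a folding of $W$ with at most $m$ holes.
Temporarily insert an extra letter, as a hole, at each of the $2k$ junctions
between sides. No two adjacent positions are now paired, so by
Lemma~\ref{stems} there are at most $E$ stems. One of them has length at least
$M/(2E)\ge2q$. It is not a hole, and each of its arms lies within a single
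side. We now remove the extra letters.

In the left arm, choose an interval $[i,i+q-1]$ such that the number of letters
of its side that precede $i$ is a multiple of $q$ if the side is plain, and a
multiple of $|h_r|$ if the side is $h_r^{a_r}$. Let $z=W[i..i+q-1]$, and let
$j$ be the partner of $i$. An occurrence of $\rev z$ ends at $j$ within a
single side, and $j-i+1\ge2q$. There are $O(1)$ possibilities for $z$ and for
the sides containing $i$ and $j$, and we fix them. Let $f$ be the prefix of $z$
of length $\per(z)$.

\medskip
\noindent\emph{Erasing the stem.} Let $P$ be the part of the side of $i$ that
precedes $i$, and let $Q$ be the part of the side of $j$ that follows $j$. We
claim that there are $\gamma,\gamma'\in G$, each taking $O(1)$ values as $x$
varies, such that
\[
P\in\gamma\langle f\rangle,\qquad
Q\in\begin{cases}
\langle f\rangle\gamma'&\text{if $j$ is not in the last side,}\\
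\langle f\rangle\gamma'x&\text{if $j$ is in the last side.}
\end{cases}
\]
By Lemma~\ref{periods}(i), if two occurrences of $z$ in a word are at distance
at most $q/2$, then the prefixes preceding them differ by a power of $f$ on the
right. In a fixed word of length at most $16Eq$, the prefixes preceding
occurrences of $z$ therefore lie in $O(1)$ cosets $\gamma\langle f\rangle$. In
the sequence $h_rh_rh_r\cdots$ they lie in a single coset, since consecutive
occurrences are at distance at most $|h_r|\le q/2$. This proves the claim for
$P$, where for the last side we use the fixed word $V$.

If $j$ is not in the last side, the same argument applies to $\rev Q$, which
precedes an occurrence of $z$ in the reversed side. If $j$ is in the last side,
write $w=P'Q$. Then $P'$ is a prefix of $V$ ending with $\rev z$. Two such
prefixes whose lengths differ by at most $q/2$ differ by a power of
$\rev f=f^{-1}$ on the right. So $P'$ lies in one of $O(1)$ left cosets of
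$\langle f\rangle$, and $Q=(P')^{-1}g_kx$ has the stated form. The claim is
proved, and we fix $\gamma$ and $\gamma'$.

Let $W'$ be the word obtained from $W$ by erasing $[i,j]$, and let $\sigma$ be
the number of power sides that meet $[i,j]$. By the claim, $W'$ is equal in $G$
to an expression as in \eqref{type}, with constants independent of $x$ and with
$k+1-\sigma$ exponents. These are the $k-\sigma$ untouched exponents and one
exponent of $f$. There are two cases.

\begin{itemize}

\item The interval $[i,j]$ contains a hole of the folding of $W$. Then
$\|W'\|\le m-1$, so $x$ lies in a set of type $(m-1,k+1-\sigma)$. This set has
smaller weight.

\item The interval $[i,j]$ contains no hole. Then $W[i..j]=1$ in $G$, and $x$
lies in a set of type $(m,k+1-\sigma)$. We have to show that $\sigma\ge2$. If
$\sigma=0$, then $W[i..j]$ is a non-empty reduced word, which is impossible. If
$\sigma=1$, then $W[i..j]$ lies within some $h_r^{a_r}$ and its two neighboring
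sides. By (N), fewer than $|h_r|$ pairs of letters cancel at each of the two
junctions, and the two cancellations do not meet because $a_r\ge2$. Reduction
thus removes fewer than $4|h_r|\le2q$ letters from $W[i..j]$, which is again
impossible.

\end{itemize}
This gives the required covering.
\end{proof}

\begin{theorem}\label{bounded}
For a sequence $u$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\ppl_u$ is bounded;
\item[(b)] $\ppl^F_u$ is bounded;
\item[(c)] $u=yzzz\cdots$, where $y$ is a word and $z$ is a non-empty
concatenation of two (possibly empty) palindromes.
\end{itemize}
\end{theorem}

\begin{proof}
If $z=pp'$ with $p$ and $p'$ palindromes, then $z^n=p\cdot p'(pp')^{n-1}$ is a
concatenation of two palindromes. Hence (c) implies (a), and (a) clearly
implies (b).

Assume (b). By Lemma~\ref{transfer}, there is an integer $m$ such that
$\|w\|\le m$ for all prefixes $w$ of the reduced sequence $\varphi(u)$. Choose
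for each prefix a folding with at most $m$ holes. By Lemma~\ref{stems}, its
arms divide the prefix into at most $6m$ intervals. Suppose that, for each
position $i$, the arms beginning at $i$ had bounded length. Then by induction
on $r$ the first $r$ arms would have bounded total length, which is absurd for
$r=6m$. So arbitrarily long arms begin at some position $i$, and those longer
than $i$ are left arms.

Write $\varphi(u)=gU$ with $|g|=i-1$. We have just seen that each prefix $x$ of
$U$ is followed, later in $U$, by $\rev x$. Hence the set of factors of $U$ is
closed under reversal. Applying the same fact to a prefix that contains
$\rev x$, we find a second occurrence of $x$. Thus $U$ is recurrent.

If $U$ were not ultimately periodic, Lemma~\ref{sparse} would give, for every
$D$, a $D$-sparse set of $2^D$ prefixes $x$ of $U$. They all satisfy
$\|gx\|\le m$, so Lemma~\ref{parametric} would give
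$2^D\le\Gamma(m,0)(D+1)^{2m}$. This fails for large $D$.

Therefore $u=yzzz\cdots$, and we may take $y$ so long that
$\varphi(zzz\cdots)$ is a suffix of $U$. The reversal $\varphi(\rev z)t$ of
$\varphi(z)t$ occurs infinitely often in $U$, so $\rev z$ is a factor of $zz$.
We finish as in \cite[Theorem~13]{ABCD}: there are words $p$, $p'$ with $z=pp'$
and $\rev z=p'p$, and comparing with $\rev z=\rev{p'}\,\rev p$ shows that both
are palindromes.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{bounded} does not use Theorem~\ref{rukavicka}, so it
also gives a new proof of that theorem.
\end{remark}

\end{document}
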